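\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}

\title{Maximal rank for general projections of an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $r\ge4$. We prove that for every smooth curve of genus $g$, embedded by any complete linear series of degree at least $\gamma_r(g+1)$, the general projection to $\PP^r$ has maximal rank. This settles Hartshorne's projection problem in $\PP^r$ above a degree threshold of optimal order. We also show that the union of an arbitrary $s$-regular subscheme of codimension at least two with a general rational curve has maximal rank, once the degree of the curve exceeds a constant times $s^{r-1}$.
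\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be a closed subscheme over $\mathbb C$, with ideal sheaf $\II_X$. For $k\ge1$ there is a restriction map
\begin{equation}\label{eq:res}
H^0(\PP^r,\OO(k))\longrightarrow H^0(X,\OO_X(k)).
\end{equation}
We call $X$ \emph{$k$-normal} if \eqref{eq:res} is surjective. It has \emph{maximal rank} if \eqref{eq:res} is injective or surjective for every $k$, and it is \emph{$s$-regular} if $H^i(\II_X(s-i))=0$ for all $i>0$.

Let $C$ be a smooth connected projective curve of genus $g$, and let $L$ be a line bundle on $C$ of degree $d\ge\max(2g+1,g+r)$, where $r\ge3$. Then $r+1$ general sections of $L$ embed $C$ in $\PP^r$. We call the image the \emph{general projection} of $(C,L)$. It has maximal rank exactly when, for each $k\ge1$, the forms of degree $k$ vanishing on it make up a space of dimension
\[
\max\left\{0,\binom{k+r}{r}-(kd+1-g)\right\}.
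\]

Hartshorne \cite{Har} conjectured that the general projection to $\PP^3$ of a projectively normal curve has maximal rank. Gruson and Peskine observed that some canonical curves of small genus are exceptions; see also \cite{Bal}. The problem is therefore to find the degrees in which the statement holds, and Ballico and Ellia studied it in every $\PP^r$. They proved \cite{BE1,BE2} that there is a number $d(g,r)$ such that the general projection of every pair $(C,L)$ with $d\ge d(g,r)$ has maximal rank.

The situation is completely understood when $C$ and $L$ are themselves general. Maximal rank was proved by Hirschowitz \cite{Hir} for rational space curves, by Ballico and Ellia for nonspecial curves (see \cite{BE3}), and by Larson \cite{Lar} for all Brill--Noether general curves. These theorems concern an unspecified open subset of moduli, so they do not apply to a given curve.

Our first result shows that $d(g,r)$ may be taken linear in $g$.

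\begin{theorem}\label{thm:main}
For each $r\ge4$ there is a constant $\gamma_r$ with the following property. If $C$ is any smooth connected projective curve of genus $g$, and $L$ is any line bundle on $C$ of degree $d\ge\gamma_r(g+1)$, then the general projection of $(C,L)$ to $\PP^r$ has maximal rank.
\end{theorem}

No smaller order of growth is possible, since a general line bundle of degree $d<g+r$ has fewer than $r+1$ sections. We know of no earlier linear bound for any fixed $r\ge4$. We do not determine the best constant $\gamma_r$, and we do not treat $r=3$.

Theorem \ref{thm:main} is deduced from our second result, in which the curve is replaced by an arbitrary subscheme.

\begin{theorem}\label{thm:union}
For each $r\ge4$ there is a constant $\gamma'_r$ with the following property. Let $Z\subset\PP^r$ be an $s$-regular closed subscheme of codimension at least two, where $s\ge1$, and let $p$ be a smooth point of $Z$. If $T$ is a general rational curve through $p$ of degree $a\ge\gamma'_rs^{r-1}$, then $Z\cup T$ has maximal rank.
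\end{theorem}

By adding an isolated point to $Z$, one obtains the same statement for a general rational curve disjoint from $Z$. The exponent $r-1$ is sharp, as we check at the end of Section \ref{sec:main}.

Several ideas in the proofs are classical. The degeneration of a projection to a curve with a rational tail is due to Ballico and Ellia. Specializing part of a curve into a hypersurface, and using the embedded points which appear at new nodes, is the Horace method of Hartshorne and Hirschowitz \cite{HH,Hir}. Differentiating a relation among generic elements, as in Section \ref{sec:conductor}, is the argument behind Terracini's lemma and Flanders' lemma \cite{Fla}.

The obstacle to a linear bound is the following. In degree $k\asymp s$ there may be about $k^r$ surplus forms to be eliminated. A Horace step adds a curve of degree about $k^{r-2}$, so with boundedly many nodes per unit of degree, $O(k)$ steps eliminate only $O(k^{r-1})$ forms. We use instead rational plane curves of large degree, whose number of nodes is quadratic in the degree. Their degree is adjusted at each step to the size of the surplus.

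In Section \ref{sec:main} we state three propositions and derive both theorems from them. Section \ref{sec:conductor} bounds the regularity of a general projection by means of a conductor ideal. Section \ref{sec:plane} studies general plane curves and the conditions imposed by their nodes. Section \ref{sec:horace} carries out the Horace step. In Section \ref{sec:discussion} we describe what remains open.

\section{Maximal rank of unions and projections}\label{sec:main}

From now on $r\ge4$, and all implied constants depend only on $r$. The first ingredient is proved in Section \ref{sec:conductor}.

\begin{proposition}\label{prop:reg}
Let $L$ have degree $d\ge2g+r$, and put $e=\lceil(r!\,d)^{1/(r-1)}\rceil$. Then the general projection of $(C,L)$ to $\PP^r$ is $(7e+2)$-regular.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:union}]
Fix $Q\in C$ and put $a=d-2g-r$. Let $Z$ be the general projection of $(C,L(-aQ))$, and let $p$ be the image of $Q$. By Proposition \ref{prop:reg}, $Z$ is $s$-regular with $s^{r-1}=O(g+1)$. If $\gamma_r$ is large, Theorem \ref{thm:union} gives a smooth rational curve $T$ of degree $a$ such that $X=Z\cup T$ has maximal rank. The two components meet only in a node at $p$.

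Blow up $C\times\mathbb A^1$ at $(Q,0)$, with exceptional curve $E$, and let $\mathcal L$ be the pullback of $L$ twisted by $\OO(-aE)$. Over $t\ne0$ the fibre is $(C,L)$. Over $t=0$ it is isomorphic to $(X,\OO_X(1))$. Since $H^1(\OO_X(k))=0$ for $k\ge1$, the direct images of the $\mathcal L^k$ are locally free and commute with base change. Hence the $r+1$ coordinates on $X$ lift to sections of $\mathcal L$. By semicontinuity, for each $k$ the map \eqref{eq:res} has maximal rank for the general projection of $(C,L)$. Only finitely many $k$ need be considered, because $k$-normality with $k\ge2$ implies $(k+1)$-normality by the base-point-free pencil trick.
\end{proof}

We turn to Theorem \ref{thm:union}. Fix $Z$, $s$ and $p$, and let $T_a$ be a general rational curve of degree $a$ through $p$. It meets $Z$ only in the reduced point $p$. Put
\[
P(k)=h^0(\OO_Z(k)),\qquad M_k=\binom{k+r-1}{r-1},
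\]
\[
\sigma(a,k)=h^0(\II_{Z\cup T_a}(k)),\qquad \chi(a,k)=\binom{k+r}{r}-P(k)-ka.
\]
The exact sequence
\begin{equation}\label{eq:seq}
0\to\II_{Z\cup T_a}\to\II_Z\to\OO_{T_a}(-p)\to0
\end{equation}
shows that for $k\ge s$ we have $\sigma(a,k)\ge\chi(a,k)$, with equality if and only if $Z\cup T_a$ is $k$-normal. In Lemma \ref{lem:tree} we will also see that
\begin{equation}\label{eq:mono}
\sigma(a+1,k)\le\max\{\sigma(a,k)-1,0\}.
\end{equation}

Both $Z$ and its general hyperplane section are $s$-regular and lie on hypersurfaces of degree $s$. Thus $P(k)=O(sk^{r-1})$ and $0\le P(k)-P(k-1)=O(sk^{r-2})$ for $k\ge s$. Suppose that $\eta>0$ is small and that
\begin{equation}\label{eq:near}
s\le\eta k,\qquad 0\le\chi(a,k-1)\le\eta k^r.
\end{equation}
Since $\binom{k-1+r}{r}=kM_k/r$ and $k\ge1/\eta$, it follows that
\begin{equation}\label{eq:size}
a=\left(\frac1r+O(\eta)\right)M_k,\qquad P(k)-P(k-1)=O(\eta)M_k.
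\end{equation}

\begin{definition}
For each $c\ge1$ fix an irreducible rational plane curve $E_c$ of degree $c+2$ with $\binom{c+1}{2}$ ordinary nodes. A \emph{copy} of $E_c$ in a projective space is its image under a linear embedding of $\PP^2$. Let $H\subset\PP^r$ be a general hyperplane. We write $\Sigma(n,c,m)$ for the set consisting of the nodes of $n$ general copies of $E_c$ in $H$, together with $m$ general points of $H$.
\end{definition}

The next two propositions are proved in Sections \ref{sec:plane} and \ref{sec:horace}.

\begin{proposition}\label{prop:nodes}
Let $U$ be any space of forms of degree $k-1$ on $\PP^r$, and put $u=(\dim U)^{1-1/r}$. If $3kc^{r-2}\le u$ and $2nc^2\le u$, then $\Sigma(n,c,0)$ imposes $n\binom{c+1}{2}$ independent conditions on $U$.
\end{proposition}

\begin{proposition}\label{prop:horace}
Let $\eta>0$ be sufficiently small in terms of $r$, and assume \eqref{eq:near}. Let $c,n,m,y$ be integers with
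\[
1\le c\le\eta k,\quad 0\le n\le(\eta k)^{r-3},\quad 0\le m\le(\eta k)^{r-2},\quad y\ge\max\{1,4(n+m)\}.
\]
Put $b=a+y+n(c+2)+m$ and $\nu=n\binom{c+1}{2}+m$, and let
\begin{equation}\label{eq:eps}
\begin{split}
\varepsilon&=\chi(b,k)-\chi(a,k-1)+\nu\\
&=M_k-\bigl(P(k)-P(k-1)\bigr)-a-k(b-a)+\nu.
\end{split}
\end{equation}
If $\varepsilon\ge-k$, then
\[
\sigma(b,k)\le\max\{\varepsilon,0\}+h^0\bigl(\II_{Z\cup T_a\cup\Sigma(n,c,m)}(k-1)\bigr).
\]
\end{proposition}

Fix a sufficiently small $\eta$. We first construct $k$-normal unions lying on very few hypersurfaces of degree $k$.

\begin{lemma}\label{lem:descent}
Let $A$ be a sufficiently large integer in terms of $r$, and put $k_1=As$. There are integers $a_k$, for $k\ge k_1$, such that
\begin{enumerate}
\item $\sigma(a_k,k)=\chi(a_k,k)$;
\item $a_k-a_{k-1}\ge M_k/(2k)$ for $k>k_1$;
\item $\sigma(a_k,k)=O(k^{4/3})$ for $k\ge2k_1$, with a constant independent of $A$.
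\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma_k=\sigma(a_k,k)$. We construct $a_k$ inductively, keeping $\sigma_k\le\tau k^r$. Here $\tau\le\eta$ is a small constant depending only on $r$, and $A$ is chosen after $\tau$.

To start, put $j=k_1-s$ and let $a_{k_1}$ be the largest $a$ with $ja+1\le\binom{j+r}{r}$. By Lemma \ref{lem:known}, $T_{a_{k_1}}$ is $(j+1)$-regular and its union with $Z$ is $(k_1+1)$-regular. This gives (1), and
\[
\sigma_{k_1}\le\binom{k_1+r}{r}-\binom{j+r}{r}+j=O(sk_1^{r-1}).
\]
This is at most $\tau k_1^r$ when $A$ is large.

Suppose that $a=a_{k-1}$ has been chosen, and put $u=\sigma_{k-1}^{1-1/r}$ and $m=0$. If $u<3k$, take $n=0$ and $c=1$. Otherwise take
\[
c=\left\lfloor\left(\frac{u}{3k}\right)^{1/(r-2)}\right\rfloor,\qquad
n=\left\lfloor\min\left\{(\eta k)^{r-3},\frac{u}{2c^2}\right\}\right\rfloor.
\]
In the second case $c,n\ge1$, and $c\le\eta k$ if $\tau$ is small. As $r\ge4$, we have $c^2k^{r-3}\ge c^{r-2}k\ge u/(3\cdot2^{r-2})$. Therefore
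\[
\nu\ge\frac{nc^2}{2}\ge\min\left\{\frac{(\eta k)^{r-3}c^2}{4},\frac u8\right\}\ge\kappa u,
\qquad\text{where }\kappa=\frac{\eta^{r-3}}{3\cdot2^r}.
\]

In both cases choose $y$ so that $0\le\varepsilon<k$, and set $a_k=b$. Since $kn(c+2)=O(\eta)M_k$, equations \eqref{eq:size} and \eqref{eq:eps} give $y\ge M_k/(2k)\ge4n$. This proves (2). Propositions \ref{prop:nodes} and \ref{prop:horace} now give
\[
\sigma_k\le\varepsilon+\sigma_{k-1}-\nu=\chi(a_k,k).
\]
Hence (1) holds, and in both cases
\[
\sigma_k\le\sigma_{k-1}-\kappa\,\sigma_{k-1}^{1-1/r}+4k.
\]

Put $\beta_k=(8k/\kappa)^{r/(r-1)}=O(k^{4/3})$. If $\sigma_{k-1}<\beta_k$, then $\sigma_k\le2\beta_k$. If $\sigma_{k-1}\ge\beta_k$, then $\sigma_k\le\sigma_{k-1}-\frac\kappa2\sigma_{k-1}^{1-1/r}$, and concavity gives $\sigma_k^{1/r}\le\sigma_{k-1}^{1/r}-\kappa/(2r)$. By induction,
\[
\sigma_k^{1/r}\le\max\left\{(2\beta_k)^{1/r},\ \tau^{1/r}k_1-\frac{\kappa}{2r}(k-k_1)\right\}.
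\]
For large $A$ this keeps $\sigma_k\le\tau k^r$, so the construction continues. Taking $\tau\le(\kappa/2r)^r$, we obtain (3).
\end{proof}

One more Horace step removes the error term.

\begin{lemma}\label{lem:exact}
Let $A$ be sufficiently large and $k\ge2k_1+2$. Then $\sigma(b,k)=\max\{\chi(b,k),0\}$ for every $b>a_{k-1}$.
\end{lemma}

\begin{proof}
Put $a=a_{k-1}$ and $\mu=\sigma(a,k-1)=\chi(a,k-1)=O(k^{4/3})$. For large $A$, \eqref{eq:near} holds and $\mu\le(\eta k)^{r-2}$. By \eqref{eq:size} we have $\chi(a,k)>0$. So by \eqref{eq:mono} it suffices to treat those $b>a$ with $\chi(b,k)\ge-k$. We apply Proposition \ref{prop:horace} with $n=0$ and $c=1$.

Suppose first that $b-a<5\mu$, and take $m=0$. By \eqref{eq:size} and \eqref{eq:eps}, $\varepsilon\ge M_k/2-5k\mu\ge0$. Thus $\sigma(b,k)\le\varepsilon+\mu=\chi(b,k)$.

Suppose now that $b-a\ge5\mu$, and take $m=\mu$, so that $\varepsilon=\chi(b,k)$. By Lemma \ref{lem:descent}, the difference $a-a_{k-2}$ is at least a constant times $k^2$, and so exceeds $\sigma(a_{k-2},k-2)$. Hence $\sigma(a,k-2)=0$ by \eqref{eq:mono}. The $\mu$-dimensional space $H^0(\II_{Z\cup T_a}(k-1))$ therefore restricts injectively to $H$, and no nonzero element of it vanishes at $\mu$ general points of $H$. This gives $\sigma(b,k)\le\max\{\chi(b,k),0\}$.
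\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
Put $k_2=2k_1+2=O(s)$. If $\gamma'_r$ is large, then $\chi(a,k_2)<0$. Let $k>k_2$ be least with $\chi(a,k)\ge0$. Then $\chi(a,k-1)<0\le\chi(a_{k-1},k-1)$, so $a>a_{k-1}>a_{k-2}$.

Lemma \ref{lem:exact} in degree $k-1$ shows that $Z\cup T_a$ lies on no hypersurface of degree less than $k$. In degree $k$ it shows that $Z\cup T_a$ is $k$-normal. By \eqref{eq:seq} the union is then $(k+1)$-regular, so it is $j$-normal for every $j\ge k$.
\end{proof}

\begin{remark}
Let $Z$ consist of $s$ collinear points. It is $s$-regular but not $(s-2)$-normal, so $Z\cup T_a$ is not $(s-2)$-normal. If $s$ is large and $a\le s^{r-1}/(2\,r!)$, a count of conditions shows that $Z\cup T_a$ lies on a hypersurface of degree $s-2$. Thus the exponent in Theorem \ref{thm:union} cannot be lowered.
\end{remark}

\section{The conductor}\label{sec:conductor}

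Here we prove Proposition \ref{prop:reg}. Let $K$ be an algebraic closure of the function field of the affine space $H^0(L)^{r+1}$, and let $x=(x_0,\dots,x_r)$ be the generic point. We extend scalars to $K$. It suffices to prove the proposition for the embedding given by $x$. Write
\[
S=K[X_0,\dots,X_r],\qquad B=\bigoplus_{j\ge0}H^0(L^j),\qquad R=K[x_0,\dots,x_r]\subset B,
\]
and put $V=B_1$. The \emph{conductor} $\mathfrak c=\{f\in R:fB\subset R\}$ is an ideal of both $R$ and $B$. We will show that it is nearly closed under differentiation.

\begin{lemma}\label{lem:gen}
We have $R_1B_j=B_{j+1}$ for $j\ge1$. In particular $B=R+RV$.
\end{lemma}

\begin{proof}
For $j\ge2$ this is the base-point-free pencil trick, since $H^1(L^{j-1})=0$. For $j=1$ it is enough to exhibit three sections whose products with $V$ span $B_2$. We follow Castelnuovo and Petri \cite[Chapter III]{ACGH}.

Let $D$ be a general effective divisor of degree $d-g-1$, so that $h^0(D)=d-2g$. By the general position theorem, $H^0(L(-D))$ is a base-point-free pencil. The multiplication map
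\[
H^0(L(-D))\otimes V\to H^0(L^2(-D))
\]
has kernel $H^0(D)$. Its image has dimension $2(d+1-g)-(d-2g)=d+2$, so it is onto. Since $V\to H^0(L|_D)$ is onto, any third section not vanishing on $D$ completes the span.
\end{proof}

\begin{lemma}\label{lem:derivative}
If $\Phi\in S$ and $\Phi(x)=0$, then $(\partial_i\Phi)(x)\in\mathfrak c$ for all $i$.
\end{lemma}

\begin{proof}
Let $v\in V$. The coordinates of the $x_j$ form a transcendence basis of $K$ over $\mathbb C$. Hence there is a $\mathbb C$-derivation $D$ of $K$ which, acting on coefficients, satisfies $Dx_i=v$ and $Dx_j=0$ for $j\ne i$. Applying it to $\Phi(x)=0$ gives
\[
v\,(\partial_i\Phi)(x)=-(D\Phi)(x)\in R.
\]
Now use Lemma \ref{lem:gen}.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\psi$ be an $R$-linear map from $B$ to a $B$-module. Then $\theta\psi(v)=\theta v\psi(1)$ for all $\theta\in R_7$ and $v\in V$.
\end{lemma}

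\begin{proof}
On $C\times C$ let $\Delta$ be the diagonal and put $N=L\boxtimes L$. Since $x$ is an embedding, the sections $x_i\otimes x_j-x_j\otimes x_i$ generate $N(-\Delta)$, and so do three general linear combinations of them. Their Koszul complex gives an exact sequence
\[
0\to N(2\Delta)\to N^2(\Delta)^{\oplus3}\to(N^3)^{\oplus3}\to N^4(-\Delta)\to0.
\]
Positive powers of $N$ have no higher cohomology, and $N^2(\Delta)|_\Delta\cong L^4\otimes\omega_C^{-1}$ is nonspecial. So $H^1(N^2(\Delta))=0$. Also $H^2(N(2\Delta))$ is a quotient of $H^2(N)=0$. The last map is therefore onto on global sections. In other words, the kernel of $B_4\otimes B_4\to B_8$ is spanned by tensors
\[
x_if\otimes x_jf'-x_jf\otimes x_if',\qquad f,f'\in B_3.
\]
The map $h\otimes h'\mapsto h\psi(h')$ kills these tensors. Hence $h\psi(h')=h'\psi(h)$ for all $h,h'\in B_4$. Taking $h\in R_4$ and $h'\in R_3v$ proves the lemma.
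\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $\mathfrak a\subset S$ be the preimage of $\mathfrak c$, and let $\mathfrak m=(X_0,\dots,X_r)$. We claim that
\begin{equation}\label{eq:closed}
\mathfrak m^7\,\partial_i\Psi\subset\mathfrak a\qquad\text{for all }\Psi\in\mathfrak a.
\end{equation}
By Lemma \ref{lem:derivative}, $\partial_i$ induces a derivation $\delta:R\to R/\mathfrak c$. Put $h=\Psi(x)\in\mathfrak c$, and define
\[
\psi:B\to R/\mathfrak c\subset B/\mathfrak c,\qquad\psi(f)=\delta(hf).
\]
This map is $R$-linear by the Leibniz rule, because $hf\in\mathfrak c$. By Lemma \ref{lem:linear}, the element $\theta v\,\delta(h)=\theta\,\delta(hv)$ lies in $R/\mathfrak c$ for all $\theta\in R_7$ and $v\in V$. Thus $\theta\,(\partial_i\Psi)(x)V\subset R$, and \eqref{eq:closed} follows from Lemma \ref{lem:gen}.

Since $\binom{e+r}{r}>e^r/r!+1\ge ed+1$, some nonzero form $\Phi$ of degree $e$ satisfies $\Phi(x)=0$. By \eqref{eq:closed}, the Leibniz rule and induction, $\mathfrak m^{7|\alpha|}\partial^\alpha\Phi\subset\mathfrak a$ for every multi-index $\alpha$. Some derivative of order $e$ is a nonzero constant, so $\mathfrak m^{7e}\subset\mathfrak a$. Therefore $B_k=R_{k-1}V\subset R$ for $k>7e$. Together with $H^1(L^{7e})=0$, this proves the proposition.
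\end{proof}

\section{Plane curves and their nodes}\label{sec:plane}

We begin by recalling the known results that we use.

\begin{lemma}\label{lem:known}
Let $N\ge3$ in (1) and (2).
\begin{enumerate}
\item \textup{(\cite{Hir,BE3}; see also \cite{Lar})} A general rational curve of degree $y$ in $\PP^N$ is $(j+1)$-regular whenever $j\ge1$ and $jy+1\le\binom{j+N}{N}$.
\item \textup{(\cite{HH})} A union of $m\ge1$ general lines in $\PP^N$ is $(j+1)$-regular whenever $j\ge1$ and $m(j+1)\le\binom{j+N}{N}$.
\item \textup{(\cite{Sid})} If an $s_1$-regular and an $s_2$-regular subscheme of a projective space meet in at most finitely many points, then their union is $(s_1+s_2)$-regular.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:copies}
Let $2\le N\le r$ and let $t\ge1$ be an integer. A union of at most $t^{N-2}$ general copies of $E_c$ in $\PP^N$ is $O(t+c)$-regular.
\end{lemma}

\begin{proof}
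We use induction on $N$, the case $N=2$ being clear. For $N\ge3$ the copies are disjoint, and $H^1(\OO_{E_c}(j))=0$ for $j\ge c$. So it suffices to show that a union of exactly $t^{N-2}$ copies is $j$-normal for all $j$ above a constant times $t+c$.

For $0\le i\le t$ let $X_i$ be a union of $it^{N-3}$ general copies. Let $X'$ be the union of $X_{i-1}$ with $t^{N-3}$ general copies in a general hyperplane $H'$. All these copies are still disjoint, so $X'$ is a flat specialization of $X_i$. There is an exact sequence
\[
0\to\II_{X_{i-1}}(j-1)\to\II_{X'}(j)\to\II_{X'\cap H',H'}(j)\to0.
\]

The set $X_{i-1}\cap H'$ consists of $c+2$ points on each of at most $t^{N-2}$ general lines of $H'$. It is $O(t+c)$-regular. For $N\ge4$ this holds because the union of these lines is $O(t)$-regular by Lemma \ref{lem:known}(2). For $N=3$, each point is separated from the rest by the equations of the other lines and $c+1$ further linear forms.

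By the induction hypothesis and Lemma \ref{lem:known}(3), $X'\cap H'$ is $j_0$-regular for some $j_0=O(t+c)$ independent of $i$. Induction on $i$ now shows that $X_i$ is $j$-normal for all $j\ge j_0+i$.
\end{proof}

The next lemma holds for an arbitrary linear system. It uses the standard passage to generic initial monomials, and its first part is a weak form of Green's hyperplane restriction theorem \cite{Gre}.

\begin{lemma}\label{lem:borel}
Let $U$ be a space of forms of degree $k-1$ on $\PP^N$, where $N\ge2$.
\begin{enumerate}
\item The restriction of $U$ to a general hyperplane has dimension at least $(\dim U)^{1-1/N}$.
\item If $\dim U>kc^{N-1}$, then the nodes of a general copy of $E_c$ impose independent conditions on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of the $\mathrm{GL}_{N+1}$-orbit of $U$ in the Grassmannian contains a Borel-fixed point. By semicontinuity we may assume that $U$ is this point. In characteristic zero, $U$ is then spanned by a set of monomials which is closed under replacing a factor $X_i$ by $X_{i'}$ with $i'<i$. Set $X_0=1$, and let $\Lambda\subset\mathbb Z_{\ge0}^N$ be the set of exponents. It is closed under lowering a coordinate, and under moving a unit to an earlier coordinate.

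(1) Let $\Lambda_i$ be the subset of $\Lambda$ where the $i$-th coordinate is zero. It is also the projection of $\Lambda$ along the $i$-th axis. Exchanging the $i$-th and $N$-th coordinates maps $\Lambda_i$ injectively into $\Lambda_N$. The Loomis--Whitney inequality \cite{LW} gives
\[
|\Lambda|^{N-1}\le\prod_{i=1}^N|\Lambda_i|\le|\Lambda_N|^N,
\]
and $|\Lambda_N|$ is the dimension of the restriction of $U$ to $X_N=0$.

(2) At most $kc^{N-1}$ of the monomials have degree less than $c$ in $X_2,\dots,X_N$. So one of them has degree at least $c$ in these variables. It follows that $U$ contains $X_2^c$, and hence every polynomial of degree at most $c$ in $X_1,X_2$. Since $E_c$ is rational, it has no adjoint curve of degree $c-1$. Its $\binom{c+1}{2}$ nodes therefore impose independent conditions on the $\binom{c+1}{2}$-dimensional space of polynomials of degree at most $c-1$. Place $E_c$ in the plane $X_3=\dots=X_N=0$, with no node on $X_0=0$.
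\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nodes}]
By Lemma \ref{lem:borel}(1), $U|_H$ has dimension at least $u$. We impose the nodes of the $n$ copies one copy at a time. There are at most $nc^2\le u/2$ nodes in all, so the remaining subspace always has dimension at least $u/2>kc^{r-2}$. Thus Lemma \ref{lem:borel}(2) applies in $H\cong\PP^{r-1}$ at every stage.
\end{proof}

\section{The Horace step}\label{sec:horace}

By a \emph{tree} we mean a connected nodal projective curve of arithmetic genus zero.

\begin{lemma}\label{lem:tree}
Let $f:\Gamma\to\PP^r$ be a morphism of degree $b$ from a tree. Suppose that $f$ is nonconstant on each component and sends a smooth point $o$ to $p$. Then $\sigma(b,k)\le h^0(\II_{Z\cup f(\Gamma)}(k))$. In particular, \eqref{eq:mono} holds.
\end{lemma}

\begin{proof}
Choose a smoothing of $(\Gamma,o)$ to which $f^*\OO(1)$ extends. Both $f^*\OO(1)$ and $f^*\OO(1)(-o)$ have nonnegative degree on each component, so their first cohomology vanishes. The coordinates of $f$ therefore extend to the family, in such a way that the marked point still maps to $p$. A limit of forms vanishing on $Z$ and on the nearby curves vanishes on $Z\cup f(\Gamma)$. This proves the inequality. For \eqref{eq:mono}, attach to $T_a$ a line through a general point of $\PP^r$.
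\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:horace}]
\emph{The configuration.} Take $T=T_a$, a general hyperplane $H=\{X_r=0\}$, and a point $q_0\in T\cap H$. In $H$ choose:
\begin{itemize}
\item general copies $E^{(1)},\dots,E^{(n)}$ of $E_c$, with a general point $q_i$ on each $E^{(i)}$;
\item general lines $\ell_1,\dots,\ell_m$, with two general points $q'_j,q''_j$ on each $\ell_j$;
\item a general rational curve $Y$ of degree $y$ through $q_0$ and all the $q_i,q'_j,q''_j$.
\end{itemize}
Let $\Sigma=\Sigma(n,c,m)$ consist of the nodes of the $E^{(i)}$ and the points $q''_j$.

Binary forms of degree $y$ take arbitrary values at $y+1$ points, and there are only $n+2m+1$ marked points on $Y$. So these configurations form an irreducible family, and $Y$ taken by itself is a general rational curve in $H$. If $n+m>0$, then $y\ge n+2m+2$, so we may also prescribe the value of $Y$ at any further point, or its tangent direction at a marked point. Curves have codimension at least two in $H$, and so does $Z\cap H$. Hence the $E^{(i)}$, the $\ell_j$ and $Z\cap H$ are pairwise disjoint, and $Y$ meets them only in nodes at the marked points.

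In the same way, the coordinates $X_0,\dots,X_{r-1}$ of $T$ can be prescribed at the $a$ zeros of $X_r$ and at the point over $p$. Thus $T\cap H$ consists of $a$ general points of $H$. In particular, the $a-1$ points other than $q_0$ are general with respect to
\[
W=(Z\cap H)\cup Y\cup\bigcup_iE^{(i)}\cup\bigcup_j\ell_j.
\]

\emph{The trace on $H$.} We have $k(b-a-y)\ge\nu$. So $\varepsilon\ge-k$ and \eqref{eq:size} give
\[
ky\le M_k-a+k\le\left(1-\frac1{2r}\right)M_k.
\]
Put $k'=\lceil(1-\frac1{4r^2})k\rceil$. Then
\[
M_{k'}\ge\left(\frac{k'}k\right)^{r-1}M_k\ge\frac{k'}{k}\left(1-\frac1{4r}\right)M_k>k'y.
\]
By Lemma \ref{lem:known}(1), $Y$ is $(k'+1)$-regular. The scheme $Z\cap H$ is $s$-regular. The unions $\bigcup E^{(i)}$ and $\bigcup\ell_j$ are $O(\eta k)$-regular, by Lemmas \ref{lem:copies} and \ref{lem:known}(2). By Lemma \ref{lem:known}(3), $W$ is $k$-regular once $\eta$ is small. The number of conditions it imposes on forms of degree $k$ is then given by its Hilbert polynomial, and equals
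\[
P(k)-P(k-1)+(ky+1)+n\left(k(c+2)-\binom{c+1}{2}\right)+m(k-1).
\]
Adding the $a-1$ general points and comparing with \eqref{eq:eps}, we find
\begin{equation}\label{eq:trace}
h^0\bigl(\II_{W\cup(T\cap H),H}(k)\bigr)=\max\{\varepsilon,0\}.
\end{equation}

\emph{The residual.} Form a tree $\Gamma$ by gluing to $Y$ the curve $T$ at $q_0$, the normalization of $E^{(i)}$ at $q_i$, and the line $\ell_j$ at $q'_j$. The natural map $f=(f_0:\dots:f_r)$ from $\Gamma$ to $\PP^r$ has degree $b$, and each point of $\Sigma$ has two preimages. Let $\varphi$ be a general section of $f^*\OO(1)$ vanishing on the components $T$ and $Y$, and put
\[
f^{(t)}=(f_0:\dots:f_{r-1}:f_r+t\varphi).
\]
In affine coordinates near $\xi\in\Sigma$, the two preimages of $\xi$ are sent to $(\xi,t\alpha)$ and $(\xi,t\alpha')$ with $\alpha\ne\alpha'$.

By Lemma \ref{lem:tree}, the space $H^0(\II_{Z\cup f^{(t)}(\Gamma)}(k))$ has dimension at least $\sigma(b,k)$. Let $U_0$ be its limit as $t\to0$. Every $F\in U_0$ vanishes on $Z\cup f(\Gamma)$, and $\partial F/\partial X_r$ vanishes on $\Sigma$. By \eqref{eq:trace}, the restriction of $U_0$ to $H$ has dimension at most $\max\{\varepsilon,0\}$. If $F\in U_0$ restricts to zero, then $F=X_rG$, and $G$ vanishes on $\Sigma$. It also vanishes on $Z\cup T$, because $H$ contains no associated point of this scheme. Therefore
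\[
\sigma(b,k)\le\dim U_0\le\max\{\varepsilon,0\}+h^0(\II_{Z\cup T\cup\Sigma}(k-1)).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

The constants in our proofs are effective, but they grow rapidly with $r$. The hypothesis of Theorem \ref{thm:main} cannot simply be replaced by $d\ge2g+1$. Indeed, let $C$ be the hyperelliptic curve $w^2=f(z)$ with $\deg f=2g+1$, and let $L=\OO((2g+1)\infty)$. Then $H^0(L)$ is spanned by $1,z,\dots,z^g,w$. For $r\le g$, a general subspace of dimension $r+1$ contains $r$ independent polynomials in $z$. Its products therefore span at most $(2g+1)+(r+1)<3g+3$ dimensions, so the general projection is not $2$-normal. It nevertheless lies on a quadric when $\binom{r+1}{2}>2g+1$.

For fixed $r$ these examples have bounded genus, which suggests the following statement.

\begin{conjecture}
For each $r\ge4$ there is a number $d_r$ such that the general projection of $(C,L)$ to $\PP^r$ has maximal rank whenever $\deg L\ge\max\{2g+1,d_r\}$.
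\end{conjecture}

Theorem \ref{thm:main} reduces this to the range $2g+1\le d<\gamma_r(g+1)$, which we leave open. The conjecture would imply that the factor $7$ in Proposition \ref{prop:reg} can be replaced by $1+o(1)$ as $d\to\infty$. Proving this directly appears to be the main difficulty.

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Vol. I}, Springer, 1985.

\bibitem{Bal} E. Ballico, Postulation and gonality for projective curves, \emph{Rend. Sem. Mat. Univ. Padova} 80 (1988), 127--137.

\bibitem{BE1} E. Ballico and Ph. Ellia, On the postulation of a general projection of a curve in $\PP^N$, I, \emph{Ann. Mat. Pura Appl.} 142 (1985), 15--48.

\bibitem{BE2} E. Ballico and Ph. Ellia, On the postulation of a general projection of a curve in $\PP^N$, II, \emph{Ann. Mat. Pura Appl.} 147 (1987), 267--301.

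\bibitem{BE3} E. Ballico and Ph. Ellia, The maximal rank conjecture for non-special curves in $\PP^n$, \emph{Math. Z.} 196 (1987), 355--367.

\bibitem{Fla} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{Gre} M. Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, in \emph{Algebraic Curves and Projective Geometry}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem{Har} R. Hartshorne, On the classification of algebraic space curves, in \emph{Vector Bundles and Differential Equations}, Progr. Math. 7, Birkh\"auser, 1980, 83--112.

\bibitem{HH} R. Hartshorne and A. Hirschowitz, Droites en position g\'en\'erale dans l'espace projectif, in \emph{Algebraic Geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961, Springer, 1982, 169--188.

\bibitem{Hir} A. Hirschowitz, Sur la postulation g\'en\'erique des courbes rationnelles, \emph{Acta Math.} 146 (1981), 209--230.

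\bibitem{Lar} E. Larson, The Maximal Rank Conjecture, arXiv:1711.04906.

\bibitem{LW} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{Sid} J. Sidman, On the Castelnuovo--Mumford regularity of products of ideal sheaves, \emph{Adv. Geom.} 2 (2002), 219--229.

\end{thebibliography}

\end{document}
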